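\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{\textsc{Claim}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\succi}{\succsim_{\mathbf{c}}}
\newcommand{\cci}{\sim_{\mathbf{c}}}

\begin{document}

\title{\textbf{Lottery complexity beyond distances:\\ representation, identification, and choice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Principi} measures the complexity of a lottery by its expected distance from the nearest sure outcome, and characterizes the resulting ranking with seven axioms. We show that, on every compact metric outcome space, the first six axioms characterize the same formula with a general dissimilarity in place of the distance. Identification needs neither symmetry nor the triangle inequality: the ranking determines a continuous dissimilarity up to scale. In the metric case, one of the seven axioms is redundant and the other six are independent. Finally, we give three axioms on choice that characterize expected utility net of a distance-based complexity cost, and we recover utility and distance jointly.
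\end{abstract}

\section{Introduction}

People often avoid risky options that are hard to evaluate. One source of difficulty is that no single outcome gives a fair summary of the option. \citet{Principi} turns this idea into the index
\[
C_\dd(p)=\min_{x\in X}\int \dd(x,y)\de p(y),
\]
where $\dd$ is a subjective metric on outcomes. The main theorem of that paper states that a complexity ranking is represented by some $C_\dd$ if and only if it satisfies seven axioms.

How much of this theory depends on $\dd$ being a metric? Consider a lottery that pays \$0 or \$100 with equal chances. Under any metric, each of the two prizes is an optimal summary of it. A decision maker who finds \$50 a strictly better summary, such as one who ranks lotteries by variance, is therefore excluded. Section 5.2 of \citet{Principi} raises the possibility of non-metric dissimilarities. It does not axiomatize them, and it argues that recovering them would take further restrictions or richer data.

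Our main result settles the representation problem, and it adds no axiom. The first six of the seven axioms hold if and only if the ranking is represented by a continuous index of the form
\[
C_\Delta(p)=\min_{x\in X}\int \Delta(x,y)\de p(y),
\]
where $\Delta$ takes values in $[0,\infty]$ and vanishes exactly on the diagonal (Theorem \ref{thm:main}). The index is unique up to scale. So is $\Delta$, provided that it is lower semicontinuous in its first argument (Proposition \ref{prop:unique}). Even-chance lotteries no longer reveal $\Delta$, but lotteries close to certainty do.

We then single out two subclasses. Continuous dissimilarities correspond to one further axiom, which can be omitted exactly when $X$ is finite (Theorem \ref{thm:cont}). For metrics we sharpen the original theorem: its fourth axiom can be deleted, and none of the other six can then be deleted as well (Theorem \ref{thm:metric}).

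Finally, we replace complexity judgments by choices. \citet{Principi} introduces Complexity-Adjusted Expected Utility (CAEU), $\mathbb{E}_p[u]-\lambda C_\dd(p)$, as a functional form. We characterize it with three axioms on preferences, allowing distinct outcomes to be at distance zero (Theorem \ref{thm:caeu}). Utility and distance are jointly identified, except in one explicit configuration that cannot occur when $X$ is connected.

\subsection{Related Literature}

The closest paper is \citet{Principi}, from which we take the framework, the notion of a proxy, and Axioms A1--A7. Two steps in our proof of Theorem \ref{thm:main} also come from there: calibrating the index along one segment, and rescaling lotteries toward a common proxy. The rest of that argument reads the metric off even-chance lotteries, and is unavailable without A7. In other axiomatic models of complexity, such as \citet{Puri} and \citet{DongMononen}, the cost depends on the support size or on the list of probabilities, but not on how the outcomes differ.

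Minimal expected losses are known in statistics as Bayes risks or generalized entropies, and their duality with concave functions is classical \citep{DeGroot,GrunwaldDawid,GneitingRaftery}. \citet{CFLM} add such a term to expected utility, and characterize the resulting utility functions by concavity and a smoothness condition. These results start from a numerical function and minimize over forecasts or abstract actions. Our primitive is ordinal, and we need exactly one loss function for each outcome. \citet{CFL} show that a continuous concave function of lotteries need not be a minimum of real-valued affine functions, and \citet{Waggoner} uses infinite values to obtain supporting functions on finite outcome sets. Our Lemma \ref{lem:support} produces a Borel supporting function on a compact metric space that is exact on a whole convex set of lotteries.

Deriving concavity from quasiconcavity and homogeneity is a familiar device \citep{GilboaSchmeidler,Maccheroni}. Here the center of homogeneity varies with the lottery. Our axioms on choice have the one-sided form of negative certainty independence \citep{Dillenberger}. Independence restricted to regions of lotteries also underlies \citet{KeZhao} and \citet{ScholzTroccoli}.

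\section{Measuring complexity without a metric}

Let $(X,\rho)$ be a compact metric space with at least two points. Let $\PP$ be the set of Borel probability measures on $X$, with the topology of weak convergence. We write $\delta_x$ for the lottery that yields $x$ surely, and $b_{xy}=\frac12\delta_x+\frac12\delta_y$.

\begin{definition}
A \textit{dissimilarity} is a function $\Delta:X\times X\to[0,\infty]$ that is Borel in its second argument and satisfies $\Delta(x,y)=0$ if and only if $x=y$. Put
\[
L(x,p)=\int\Delta(x,y)\de p(y).
\]
The dissimilarity is \textit{admissible} if $L(\cdot,p)$ attains a finite minimum $C_\Delta(p)$ for every $p\in\PP$, and $C_\Delta$ is continuous.
\end{definition}

\noindent The number $\Delta(x,y)$ is the error made when $x$ stands in for $y$. Every real-valued continuous dissimilarity is admissible.

\begin{example}[Monetary lotteries]
Let $X$ be an interval. For $\Delta(x,y)=(x-y)^2$, the index is the variance. For $\Delta(x,y)=(y-x)^++2(x-y)^+$, overstating a prize is twice as costly as understating it, and the minimizers are the $1/3$-quantiles.
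\end{example}

\begin{example}[Infinite errors]\label{ex:kl}
Let $X=[0,1]$ and $\Delta(x,y)=y\log\frac yx+(1-y)\log\frac{1-y}{1-x}$, with the usual conventions. Let $h$ be the binary entropy and $\mu(p)$ the mean of $p$. Then $\Delta$ is admissible and $C_\Delta(p)=h(\mu(p))-\mathbb{E}_p[h]$, although $\Delta(0,y)=\infty$ for $y>0$.
\end{example}

\begin{example}[A kink]\label{ex:kink}
Let $X=[-1,1]$ and $\phi(y)=y^2+|y|$. Put $s(x)=\phi'(x)$ for $x\ne0$, and choose any $s(0)\in[-1,1]$. Then $\Delta(x,y)=\phi(y)-\phi(x)-s(x)(y-x)$ is admissible, and $C_\Delta(p)=\mathbb{E}_p[\phi]-\phi(\mu(p))$ whatever the choice of $s(0)$.
\end{example}

\subsection{Axiomatic characterization}

The primitive is a relation $\succi$ on $\PP$, with $p\succi q$ read as ``$p$ is at least as complex as $q$.'' The \textit{proxies} of $p$ are the elements of
\[
A(p)=\left\{x\in X:\ \tfrac12p+\tfrac12\delta_y\succi\tfrac12p+\tfrac12\delta_x\ \text{ for all }y\in X\right\}.
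\]
Here are the axioms of \citet{Principi}, in their original order. They are imposed for all $p,q\in\PP$, $x,y,z\in X$, and $\alpha\in[0,1]$.

\begin{description}
\item[A1.] $\succi$ is complete and transitive, and its upper and lower contour sets are closed.
\item[A2.] $p\succi\delta_x$, strictly so when $p$ is nondegenerate.
\item[A3.] If $p\cci q$, then $\alpha p+(1-\alpha)q\succi p$.
\item[A4.] If $x\in A(p)\cap A(q)$, then $x\in A(\alpha p+(1-\alpha)q)$.
\item[A5.] If $x\in A(p)\cap A(q)$ and $p\succi q$, then $p\succi\alpha p+(1-\alpha)q$.
\item[A6.] If $p\cci q$, $x\in A(p)$, and $y\in A(q)$, then
$\alpha p+(1-\alpha)\delta_x\cci\alpha q+(1-\alpha)\delta_y$.
\item[A7.] $\alpha b_{xy}+(1-\alpha)\delta_z\succi\alpha b_{xy}+(1-\alpha)\delta_y$.
\end{description}

\noindent Axiom A2 gives $A(\delta_x)=\{x\}$. Taking $q=\delta_x$ in A4 then yields a weaker condition.

\begin{description}
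\item[A4$^-$.] If $x\in A(p)$, then $x\in A(\alpha p+(1-\alpha)\delta_x)$.
\end{description}

\noindent We can now state the main result.

\begin{theorem}\label{thm:main}
For a binary relation $\succi$ on $\PP$, the following are equivalent:
\begin{enumerate}
\item $\succi$ satisfies A1--A6.
\item $\succi$ satisfies A1, A2, A3, A4$^-$, A5, and A6.
\item $\succi$ is represented by $C_\Delta$ for some admissible dissimilarity $\Delta$.
\end{enumerate}
In this case $A(p)=\arg\min_{x\in X}L(x,p)$ for every $p\in\PP$.
\end{theorem}

\noindent Thus A1--A6 capture exactly the idea of summarizing a lottery by one outcome, and A7 only restricts the way errors are measured. The proof has two parts. We first build a concave index that is affine on each set $\{p:x\in A(p)\}$. These sets can be very thin, as for the variance, so they do not determine $\Delta(x,\cdot)$ directly. We obtain it from a compactness argument for approximate supporting functions.

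\subsection{Cardinal uniqueness and identification}

\begin{proposition}\label{prop:unique}
Let $\Delta$ and $\Delta'$ be admissible dissimilarities.
\begin{enumerate}
\item They induce the same ranking if and only if $C_{\Delta'}=\kappa C_\Delta$ for some $\kappa>0$.
\item If $\Delta$ is lower semicontinuous in its first argument, then
\begin{equation}\label{eq:ident}
\Delta(x,y)=\lim_{t\downarrow0}\frac{C_\Delta(t\delta_y+(1-t)\delta_x)}{t}\qquad\text{for all }x,y\in X.
\end{equation}
\end{enumerate}
Hence two admissible dissimilarities that are lower semicontinuous in the first argument induce the same ranking if and only if they are proportional.
\end{proposition}

\noindent The dissimilarity of $y$ from $x$ is the rate at which a small chance of $y$ complicates the sure outcome $x$. No data beyond the ranking are required, as long as distinct outcomes have positive dissimilarity. This covers the comparison-difficulty measure proposed at the end of Section 5.2 of \citet{Principi}, for continuous utilities.

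Example \ref{ex:kink} shows that $\Delta$ need not be unique without semicontinuity. Since the limit in \eqref{eq:ident} never exceeds $\Delta(x,y)$, every dissimilarity representing the ranking of Example \ref{ex:kl} takes the value $\infty$. Infinite values therefore cannot be excluded from Theorem \ref{thm:main}.

\section{Continuous and metric dissimilarities}

\subsection{Continuity}

Continuity of $\Delta$ corresponds to an approximate form of independence near certainty, in the spirit of the smoothness assumption of \citet{Machina}.

\begin{description}
\item[A8.] Let $x\in X$, $p\ne\delta_x$, and $\theta\in(0,1)$. Let $r_n,r_n'\to\delta_x$, $p_n,p_n'\to p$, and $t_n\to0$ with $t_n\in(0,1)$. If $r_n\succi r_n'$ for all $n$, then, for all large $n$,
\[
t_np_n+(1-t_n)r_n\ \succi\ \theta t_np_n'+(1-\theta t_n)r_n'.
\]
\end{description}

\noindent The ranking of two nearly sure lotteries survives the addition of nearly identical small risks, provided that the simpler lottery receives a smaller dose.

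\begin{theorem}\label{thm:cont}
A relation $\succi$ satisfies A1--A6 and A8 if and only if it is represented by $C_\Delta$ for a real-valued continuous dissimilarity $\Delta$. Axiom A8 can be omitted from this statement if and only if $X$ is finite.
\end{theorem}

\subsection{Metrics and independence of the axioms}

\begin{theorem}\label{thm:metric}
A relation $\succi$ is represented by $C_\dd$ for a continuous metric $\dd$ if and only if it satisfies A1, A2, A3, A5, A6, and A7. If $|X|=3$, none of these six axioms follows from the other five.
\end{theorem}

\noindent This is Theorem 1 of \citet{Principi} with A4 deleted. The proof shows that A4 can also be deleted from Theorem \ref{thm:main} when $X$ is finite. On a finite set, therefore, the five axioms A1, A2, A3, A5, and A6 characterize the indices generated by matrices with zero diagonal and positive entries elsewhere.

\section{Revealing complexity from choice}

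In this section $\succsim$ is an ordinary preference relation on $\PP$. We look for a representation
\begin{equation}\label{eq:caeu}
V(p)=\mathbb{E}_p[u]-\min_{x\in X}\int\dd(x,y)\de p(y),
\end{equation}
where $u$ is continuous and $\dd$ is a continuous pseudometric. The coefficient $\lambda\ge0$ of CAEU is absorbed into $\dd$, and the case $\lambda<0$ is obtained by reversing the preference.

A decision maker who dislikes complexity usually loses something when two lotteries are mixed. The next definition describes sets within which this loss is as small as it can be.

\begin{definition}
A nonempty closed convex set $S\subseteq\PP$ is \textit{coherent} if, for all $q,q'\in S$, $p,p'\in\PP$, and $\alpha\in[0,1]$,
\[
q\succsim p\ \text{ and }\ q'\succsim p'\quad\Longrightarrow\quad\alpha q+(1-\alpha)q'\succsim\alpha p+(1-\alpha)p'.
\]
\end{definition}

\noindent Under expected utility, $\PP$ itself is coherent. We require coherence only of two kinds of sets. Let $H_x=\{p:p(\{x\})\ge1/2\}$, and let $[p,q]$ be the segment joining $p$ and $q$.

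\begin{description}
\item[B1.] $\succsim$ is complete and transitive, and its upper and lower contour sets are closed.
\item[B2.] $H_x$ is coherent for every $x\in X$.
\item[B3.] For every $p\in\PP$ there is $x\in X$ such that $[p,\delta_x]$ is coherent.
\end{description}

\noindent By B2, lotteries dominated by the same outcome mix without an extra cost. By B3, every lottery mixes in this way with some sure outcome.

\begin{theorem}\label{thm:caeu}
A relation $\succsim$ satisfies B1--B3 if and only if it is represented by \eqref{eq:caeu} for some continuous $u$ and some continuous pseudometric $\dd$.
\end{theorem}

\noindent Symmetry and the triangle inequality are conclusions here. If the reversed relation satisfies A2, then $u$ is constant and $\dd$ is a metric, so the complexity rankings of Theorem \ref{thm:metric} appear as a special case.

Call $\succsim$ \textit{split} if $X$ is the union of two nonempty closed sets $X_-$ and $X_+$ with the following two properties. First, $\delta_y\succ\delta_x$ for all $x\in X_-$ and $y\in X_+$. Second, the lotteries $b_{xy}$ with $x\in X_-$ and $y\in X_+$ are all indifferent. No preference on a connected $X$ is split.

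\begin{proposition}\label{prop:caeuunique}
Suppose $\succsim$ satisfies B1--B3 and is not split. Then $(u,\dd)$ is unique up to the transformations $(\kappa u+\beta,\kappa\dd)$ with $\kappa>0$ and $\beta\in\R$. Moreover, $\dd(x,y)=0$ if and only if $[\delta_x,\delta_y]$ is coherent.
\end{proposition}

\noindent For connected $X$, CAEU with $\lambda>0$ and a genuine metric is thus characterized by B1--B3 and the requirement that no segment between distinct sure outcomes be coherent. Some exception to uniqueness is unavoidable: on $X=\{0,1\}$ with $u(y)=y$, all values $\dd(0,1)\in[0,1)$ give the same preference.

\section{Final remarks and open questions}

Two questions remain open. First, we have shown that A4$^-$ follows from the other axioms of Theorem \ref{thm:main} when $X$ is finite or A7 holds, but we do not know whether it always does. Second, Theorem \ref{thm:caeu} uses the sets $H_x$ to place all lotteries on a single scale. With a non-metric dissimilarity these sets need not be coherent, and we do not characterize $\mathbb{E}_p[u]-C_\Delta(p)$ in that generality.

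\section{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

Inside mixtures we write $x$ for $\delta_x$. Besides standard functional analysis, we use three published results.
\begin{itemize}
\item A complete and transitive relation with closed contour sets on a compact metric space has a continuous representation \citep{Debreu}.
\item On a convex set of lotteries, such a relation has an affine representation if $p\sim q$ implies $\frac12p+\frac12r\sim\frac12q+\frac12r$ \citep{HersteinMilnor}.
\item Let $Y\subseteq\R^k$ be compact and convex, and let $K$ be a convex set. If $\Phi:Y\times K\to\R$ is continuous and convex in the first argument and affine in the second, then $\min_Y\sup_K\Phi=\sup_K\min_Y\Phi$ \citep{Fan}.
\end{itemize}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:basic}
Under A1--A3, $\succi$ has a continuous quasiconcave representation $D\ge0$ that vanishes exactly at degenerate lotteries. The correspondence $A$ has nonempty values and a closed graph, and
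\begin{equation}\label{eq:extreme}
D(\alpha p+(1-\alpha)q)\ge\min_{y\in X}D(\alpha p+(1-\alpha)y)
\end{equation}
for all $p,q\in\PP$ and $\alpha\in[0,1]$.
\end{lemma}

\begin{proof}
Debreu's theorem and A2 give a continuous representation with the stated zeros. The properties of $A$ follow from the maximum theorem. Suppose $D(p)\ge D(q)>D(r)$ for some $r\in[p,q]$. By continuity, some $p'\in[p,r]$ is indifferent to $q$. Since $r\in[p',q]$, this contradicts A3. So $D$ is quasiconcave. This gives \eqref{eq:extreme} for finitely supported $q$, and these lotteries are dense.
\end{proof}

\begin{lemma}\label{lem:support}
Let $C:\PP\to[0,\infty)$ be continuous and concave, and affine on a nonempty compact convex set $K\subseteq\PP$. Then there is a Borel function $\ell:X\to[0,\infty]$ such that $\int\ell\de q\ge C(q)$ for all $q\in\PP$, with equality for all $q\in K$.
\end{lemma}

\begin{proof}
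\textit{Step 1: approximate supports.} For $n\ge1$, the sets
\[
\{(q,t):q\in\PP,\ -1\le t\le C(q)\}\quad\text{and}\quad\{(p,C(p)+1/n):p\in K\}
\]
are disjoint, convex, and compact. Strict separation gives a continuous function $g$ on $X$ and numbers $\beta,\gamma$ such that $\int g\de q+\beta t$ is below $\gamma$ on the first set and above $\gamma$ on the second. Comparing $(p,C(p))$ with $(p,C(p)+1/n)$ shows that $\beta>0$. So $f_n=(\gamma-g)/\beta$ satisfies
\begin{equation}\label{eq:approx}
\int f_n\de q\ge C(q)\ \ (q\in\PP),\qquad\int f_n\de p\le C(p)+\frac1n\ \ (p\in K).
\end{equation}
In particular, $f_n\ge0$.

\textit{Step 2: total boundedness.} On bounded Borel functions, consider the seminorm $\|f\|=\sup_{p\in K}\int|f|\de p$. We show that $\{f_n\}$ is totally bounded for it. Fix $\eta>0$. The function $C$ is uniformly continuous for the Wasserstein distance induced by $\rho$. Hence there is a finite Borel partition $\Pi$ of $X$ such that $|C(p)-C(q)|\le\eta$ whenever $p$ and $q$ agree on $\Pi$.

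Fix $n$ and $p\in K$. With conditional expectations set to zero on null cells, define
\[
\bar f=\mathbb{E}_p[f_n\mid\Pi],\qquad s=\operatorname{sign}(f_n-\bar f),\qquad h=\tfrac12\big(s-\mathbb{E}_p[s\mid\Pi]\big).
\]
Then $|h|\le1$, $\mathbb{E}_p[h\mid\Pi]=0$, and $\int f_nh\de p=\frac12\int|f_n-\bar f|\de p$. The measure $q$ with density $1-h$ with respect to $p$ is a lottery that agrees with $p$ on $\Pi$. By \eqref{eq:approx},
\[
C(p)-\eta\le C(q)\le\int f_n\de q\le C(p)+\frac1n-\frac12\int|f_n-\bar f|\de p.
\]

Let $Y$ be the set of $\Pi$-measurable functions with values in $[0,\max f_n]$. We have shown that $\min_{c\in Y}\int|f_n-c|\de p\le2(\eta+1/n)$ for every $p\in K$. Fan's theorem now gives a single $c_n\in Y$ with $\|f_n-c_n\|\le2(\eta+1/n)$.

Since $\|f_n\|\le\max C+1$, the sequence $(c_n)$ is bounded for the seminorm. It lies in the finite-dimensional space of $\Pi$-measurable functions, so it is totally bounded. Hence finitely many balls of radius $5\eta$ cover $\{f_n\}$, as required.

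\textit{Step 3: the limit.} Choose a subsequence with $\|f_{n_{k+1}}-f_{n_k}\|\le2^{-k}$. Let $B$ be the Borel set on which it converges to a finite limit. Let $\ell$ be that limit on $B$, and put $\ell=\infty$ off $B$. For $p\in K$ we have $\sum_k\int|f_{n_{k+1}}-f_{n_k}|\de p<\infty$, so $p(B)=1$. Fatou's lemma and \eqref{eq:approx} give $\int\ell\de p\le C(p)$.

Now take any $q\in\PP$. If $q(B)<1$, then $\int\ell\de q=\infty$. Otherwise, let $B_m=\{y\in B:\sup_kf_{n_k}(y)\le m\}$. These sets increase to $B$, so the conditional lotteries $q_m=q(\cdot\mid B_m)$ converge to $q$. Dominated convergence and \eqref{eq:approx} give $\int\ell\de q_m\ge C(q_m)$. Therefore $\int\ell\de q\ge q(B_m)C(q_m)\to C(q)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:unique}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have already noted that 1 implies 2.

Assume 3 and write $C=C_\Delta$. It is continuous and concave. Because the minimum is attained, it vanishes exactly at degenerate lotteries. This gives A1--A3.

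Let $M(p)=\arg\min L(\cdot,p)$. If $x\in M(p)\cap M(q)$, then $x$ is a minimizer at every point of $[p,q]$, and $C$ is affine on that segment. In particular, $C(\alpha p+(1-\alpha)x)=\alpha C(p)$ for $x\in M(p)$. For arbitrary $x$, and $z\in M(\frac12p+\frac12x)$,
\[
C(\tfrac12p+\tfrac12x)=\tfrac12L(z,p)+\tfrac12\Delta(z,x)\ge\tfrac12C(p).
\]
Equality forces $z=x$ and $x\in M(p)$. Thus $A=M$, and A4--A6 follow. So 3 implies 1.

Finally, assume 2 and let $D$ be as in Lemma \ref{lem:basic}. We proceed through three claims.

\begin{claim}\label{cl:hom}
There is a continuous representation $C\ge0$ such that
\begin{equation}\label{eq:hom}
C(\alpha p+(1-\alpha)x)=\alpha C(p)\qquad\text{whenever }x\in A(p).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:hom}]
This is the calibration of \citet{Principi}. Let $p^*$ maximize $D$, let $x^*\in A(p^*)$, and put $r_t=tp^*+(1-t)x^*$. By A4$^-$, $x^*\in A(r_t)$ for all $t$. If $r_s\cci r_t$ with $s<t$, then A6 gives $r_{\alpha s}\cci r_{\alpha t}$ for all $\alpha$. Hence $r_t\cci r_{(s/t)^nt}$ for all $n$, and in the limit $r_t\cci\delta_{x^*}$, contrary to A2.

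So $t\mapsto D(r_t)$ is a continuous increasing bijection from $[0,1]$ onto the range of $D$. Define $C$ by $p\cci r_{C(p)}$. Applying A6 to this indifference gives \eqref{eq:hom}.
\end{proof}

By \eqref{eq:hom} and the definition of $A$,
\begin{equation}\label{eq:half}
C(\tfrac12p+\tfrac12y)\ge\tfrac12C(p),\quad\text{with equality if and only if }y\in A(p).
\end{equation}

\begin{claim}\label{cl:conc}
$C$ is concave.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:conc}]
By \eqref{eq:extreme} and \eqref{eq:half}, $C(\frac12p+\frac12q)\ge\frac12C(p)$ for all $p,q$. Iterating gives $C(2^{-n}p+(1-2^{-n})q)\ge2^{-n}C(p)$ for all $n$.

Let $r=\alpha p+(1-\alpha)q$ with $\alpha>0$, and let $z\in A(r)$. Choose $n$ with $s=2^{-n}/\alpha\le1$. Then $sr+(1-s)z=2^{-n}p+(1-2^{-n})q'$ for some lottery $q'$. By \eqref{eq:hom}, $sC(r)\ge2^{-n}C(p)$. That is,
\begin{equation}\label{eq:mono}
C(\alpha p+(1-\alpha)q)\ge\alpha C(p)\qquad\text{for all }p,q,\alpha.
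\end{equation}

Put $a=C(p)$, $b=C(q)$, and $m=\alpha a+(1-\alpha)b$. If $ab=0$, then \eqref{eq:mono} already gives $C(r)\ge m$. Otherwise let $c=\min\{a,b\}$, and for $z\in X$ define
\[
p_z=\tfrac cap+(1-\tfrac ca)z,\qquad q_z=\tfrac cbq+(1-\tfrac cb)z.
\]
Then
\begin{equation}\label{eq:rescale}
\tfrac{\alpha a}{m}p_z+\tfrac{(1-\alpha)b}{m}q_z=\tfrac cmr+(1-\tfrac cm)z.
\end{equation}
By \eqref{eq:mono}, $C(p_z)\ge c$ and $C(q_z)\ge c$. By quasiconcavity, the left side of \eqref{eq:rescale} has complexity at least $c$. For $z\in A(r)$, the right side has complexity $\frac cmC(r)$. Hence $C(r)\ge m$.
\end{proof}

\begin{claim}\label{cl:cells}
The set $K_x=\{p:x\in A(p)\}$ is compact and convex, and $C$ is affine on it.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cells}]
Compactness follows from Lemma \ref{lem:basic}. Let $p,q\in K_x$, and keep the notation above. If $ab=0$, then $p$ or $q$ equals $\delta_x$, and \eqref{eq:hom} gives $C(r)=m$. Otherwise take $z=x$ in \eqref{eq:rescale}. By A4$^-$ and \eqref{eq:hom}, $p_x$ and $q_x$ belong to $K_x$ and have complexity $c$. By A5 the left side has complexity at most $c$, and by \eqref{eq:mono} the right side has complexity at least $\frac cmC(r)$. So $C(r)\le m$, and concavity gives $C(r)=m$.

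The same conclusion applies to $\frac12p+\frac12x$ and $\frac12q+\frac12x$, which lie in $K_x$. It gives $C(\frac12r+\frac12x)=m/2=C(r)/2$. Thus $r\in K_x$ by \eqref{eq:half}.
\end{proof}

For each $x$, let $\Delta(x,\cdot)$ be the function given by Lemma \ref{lem:support} for $K=K_x$. Then $L(x,p)\ge C(p)$ for all $x$ and $p$, with equality when $x\in A(p)$. Since $A(p)$ is nonempty, $C=C_\Delta$ and the minimum is attained. As $\delta_x\in K_x$, we have $\Delta(x,x)=0$. For $y\ne x$ we have $\frac12\Delta(x,y)=L(x,b_{xy})\ge C(b_{xy})>0$. So $\Delta$ is an admissible dissimilarity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Suppose the rankings coincide. Let $p^*$ be a most complex lottery and $x^*\in A(p^*)$. Every $p$ is indifferent to $tp^*+(1-t)x^*$ for some $t$. Then $C_\Delta(p)=tC_\Delta(p^*)$ and $C_{\Delta'}(p)=tC_{\Delta'}(p^*)$, so the indices are proportional. The converse is clear.

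For the second part, let $p_t=ty+(1-t)x$ and $z_t\in A(p_t)$. Then
\[
\Delta(z_t,y)\le C_\Delta(p_t)/t\le\Delta(x,y).
\]
Since $A$ has a closed graph and $A(\delta_x)=\{x\}$, we have $z_t\to x$ as $t\downarrow0$. Lower semicontinuity gives \eqref{eq:ident}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

\textit{Necessity.} Only A8 needs proof. If $\Delta$ is real-valued and continuous, then so is $L$. Write $C=C_\Delta$, and take $z_n\in A(t_np_n+(1-t_n)r_n)$ and $z_n'\in A(r_n')$. Both sequences converge to $x$. The left side in A8 has complexity at least $t_nL(z_n,p_n)+(1-t_n)C(r_n')$. The right side has complexity at most $\theta t_nL(z_n',p_n')+(1-\theta t_n)C(r_n')$. The difference of these bounds, divided by $t_n$, converges to $(1-\theta)L(x,p)>0$.

\medskip
\noindent\textit{Sufficiency.} Take $C$ and $L$ from Theorem \ref{thm:main}. By concavity, we can define
\[
F(x,p)=\lim_{t\downarrow0}\frac{C(tp+(1-t)x)}{t}=\sup_{t\in(0,1]}\frac{C(tp+(1-t)x)}{t}.
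\]
We have $C(p)\le F(x,p)\le L(x,p)$, and so $C(p)=\min_xF(x,p)$. The function $F(x,\cdot)$ is concave, is positive away from $\delta_x$, and satisfies $F(x,sp+(1-s)x)=sF(x,p)$. It suffices to show that $F$ is finite, continuous, and affine in $p$. The required dissimilarity is then $(x,y)\mapsto F(x,\delta_y)$.

Let $(x_n,p_n)$ and $(x_n',p_n')$ converge to $(x,p)$, where $p\ne\delta_x$, and let $\theta\in(0,1)$. We claim that
\begin{equation}\label{eq:Fcont}
F(x_n,p_n)\ge\theta F(x_n',p_n')\qquad\text{for all large }n.
\end{equation}
If not, then along a subsequence we can choose $t_n<1/n$ such that
\[
C(\theta t_np_n'+(1-\theta t_n)x_n')>t_nF(x_n,p_n)\ge C(t_np_n+(1-t_n)x_n).
\]
This contradicts A8, because $\delta_{x_n}\cci\delta_{x_n'}$.

Next choose $z_n\in A(\frac1np+(1-\frac1n)x)$. Then $z_n\to x$ and $F(z_n,p)\le L(z_n,p)<\infty$. Together with \eqref{eq:Fcont}, this shows that $F$ is finite and continuous at every $(x,p)$ with $p\ne\delta_x$.

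Now let $p,q\ne\delta_x$ and $\kappa>F(x,q)/F(x,p)$. For small $t>0$,
\[
r=\kappa tp+(1-\kappa t)x\ \succi\ r'=\tfrac{t}{1-t}q+\tfrac{1-2t}{1-t}x.
\]
By A8, along any sequence $t\to0$ we eventually have
\[
\tfrac t\theta p+(1-\tfrac t\theta)r\ \succi\ tp+(1-t)r'=2t\,\tfrac{p+q}{2}+(1-2t)x.
\]
The left side is a mixture of $p$ and $\delta_x$ with weight at most $t(1/\theta+\kappa)$ on $p$. Dividing complexities by $t$ and passing to the limit gives $2F(x,\frac{p+q}{2})\le(1/\theta+\kappa)F(x,p)$. Let $\theta\uparrow1$ and $\kappa\downarrow F(x,q)/F(x,p)$. With concavity, we obtain
\[
2F(x,\tfrac{p+q}{2})=F(x,p)+F(x,q).
\]
This identity also holds when $p$ or $q$ is $\delta_x$. Fixing a nondegenerate $q$ in it shows that $F$ is continuous everywhere. Hence $F(x,\cdot)$ is affine.

\medskip
\noindent\textit{The role of finiteness.} Let $X$ be finite. Each closed set $\{p:z\in A(p)\}$ with $z\ne x$ misses $\delta_x$, so $A(p)=\{x\}$ for all $p$ near $\delta_x$. Taking such a $p$ with full support shows that the function $\Delta(x,\cdot)$ of Theorem \ref{thm:main} is finite. Continuity is automatic.

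If $X$ is infinite, it has a non-isolated point $x_0$. Let $\Delta(x,y)=\rho(x,y)$ for $x\ne x_0$, and $\Delta(x_0,y)=\frac12\rho(x_0,y)$. This dissimilarity is lower semicontinuous but not continuous. It is admissible, since $C_\Delta=\min\{C_\rho,L(x_0,\cdot)\}$. Its ranking satisfies A1--A6, and by Proposition \ref{prop:unique} no continuous dissimilarity represents it. \qed

\subsection{Proof of Theorem \ref{thm:metric}}

\begin{lemma}\label{lem:redundant}
Assume A1, A2, A3, A5, and A6. Suppose there are a nondegenerate $e\in\PP$ and an outcome $y$ such that $y\in A(te+(1-t)y)$ for all $t\in[0,1]$. Then A4$^-$ holds.
\end{lemma}

\begin{proof}
Let $D$ be as in Lemma \ref{lem:basic}. For $c$ in its range, put
\[
T_\alpha(c)=D(\alpha p+(1-\alpha)x),\qquad\text{where }D(p)=c\text{ and }x\in A(p).
\]
By A6 this does not depend on the choice of $p$ and $x$. It is continuous in $\alpha$, with $T_0(c)=0$ and $T_1(c)=c$. Let $\tau=T_{1/2}$. By \eqref{eq:extreme},
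\begin{equation}\label{eq:tau}
D(\tfrac12p+\tfrac12q)\ge\tau(D(p))\qquad\text{for all }p,q.
\end{equation}
For $q=\delta_z$, equality holds if and only if $z\in A(p)$. Axiom A4$^-$ is trivial for degenerate lotteries. So fix any $p$ with $c=D(p)>0$, fix $x\in A(p)$, and write $p_\alpha=\alpha p+(1-\alpha)x$.

\textit{Step 1: $T_\alpha(c)$ is nondecreasing in $\alpha$, and $T_\beta(c)<c$ for $\beta<1$.} Applying A5 to $p$ and $\delta_x$ gives $T_\alpha(c)\le c$, and quasiconcavity then gives monotonicity. Suppose $T_\beta(c)=c$ with $\beta<1$. Then
\[
D(\tfrac12p_\beta+\tfrac12x)=T_{\beta/2}(c)\le\tau(c)=\tau(D(p_\beta)),
\]
so $x\in A(p_\beta)$. Hence $T_{\alpha\beta}(c)=T_\alpha(c)$ for all $\alpha$. This gives $c=T_{\beta^n}(c)\to0$, a contradiction.

\textit{Step 2: $\tau$ is strictly increasing.} Let $0\le c'<c$, and choose $s$ with $D(p_s)=c'$. By \eqref{eq:tau} and Step 1, $\tau(c')\le T_{s/2}(c)\le\tau(c)$. So $\tau$ is nondecreasing.

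Now take $z\in A(p_{1/2})$, and $\beta<1$ so close to $1$ that $D(\beta p+(1-\beta)z)\ge c'$. The lottery $\beta p_{1/2}+(1-\beta)z$ is an even mixture of $\beta p+(1-\beta)z$ and another lottery. Since $\tau(c)>0$, \eqref{eq:tau} and Step 1 give $\tau(c')\le T_\beta(\tau(c))<\tau(c)$.

\textit{Step 3: $x\in A(p_{1/2})$.} Take $z\in A(p_{1/2})$ and let $v=\frac12p_{1/2}+\frac12z$, so that $D(v)=\tau(\tau(c))$. We can write $v$ in two other ways:
\[
v=\tfrac12\big(\tfrac12p+\tfrac12z\big)+\tfrac12b_{xz}=\tfrac13\big(\tfrac14p+\tfrac34x\big)+\tfrac23\big(\tfrac14p+\tfrac34z\big).
\]
The first expression, \eqref{eq:tau}, and Step 2 give $D(\frac12p+\frac12z)\le\tau(c)$. Hence $z\in A(p)$. Both lotteries in the second expression therefore have value $T_{1/4}(c)$. By quasiconcavity, $D(v)\ge T_{1/4}(c)=D(\frac12p_{1/2}+\frac12x)$, which proves the step.

From Step 3 and \eqref{eq:tau} we obtain, at every level $c$,
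\begin{equation}\label{eq:commute}
T_\alpha(\tau(c))=T_{\alpha/2}(c)\ge\tau(T_\alpha(c)).
\end{equation}
In particular, the iterates of $\tau$ satisfy $\tau^k(c)=T_{2^{-k}}(c)\to0$.

\textit{Step 4: a linear scale.} Let $\psi(t)=D(te+(1-t)y)$. By hypothesis $T_\alpha(\psi(t))=\psi(\alpha t)$, so $\psi$ is strictly increasing by Step 1. Define
\[
\sigma(c)=2^k\psi^{-1}(\tau^k(c)),\qquad\text{for any $k$ with }\tau^k(c)\le\psi(1).
\]
This does not depend on $k$. The function $\sigma$ is strictly increasing, and $\sigma(\tau(c))=\sigma(c)/2$. Iterating \eqref{eq:commute} gives $\tau^k(T_\alpha(c))\le T_\alpha(\tau^k(c))$. Hence
\[
\sigma(T_\alpha(c))\le\alpha\sigma(c)\qquad\text{for all $\alpha$ and }c.
\]

For the reverse inequality, let $\beta\in[\frac12,1]$, $\gamma=1/(2\beta)$, and $z\in A(p_\beta)$. The lottery $\gamma p_\beta+(1-\gamma)z$ is an even mixture of $p$ and another lottery. By \eqref{eq:tau},
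\[
\tfrac12\sigma(c)\le\sigma\big(T_\gamma(T_\beta(c))\big)\le\gamma\,\sigma(T_\beta(c)).
\]
Thus $\sigma(T_\beta(c))=\beta\sigma(c)$ for $\beta\ge\frac12$. The equality in \eqref{eq:commute} extends this to all $\beta$. Consequently $T_{\beta/2}(c)=\tau(T_\beta(c))$, which says that $x\in A(p_\beta)$.
\end{proof}

When $X$ is finite, the hypothesis on $e$ holds for every nondegenerate $e$ close enough to $\delta_y$, because $A$ equals $\{y\}$ near $\delta_y$. This proves the remark after Theorem \ref{thm:metric}.

\begin{proof}[Proof of Theorem \ref{thm:metric}]
For a metric, the triangle inequality gives $y\in A(b_{xy})$. Concavity then gives $C_\dd(\alpha b_{xy}+(1-\alpha)z)\ge\alpha C_\dd(b_{xy})$, with equality at $z=y$. This is A7, and Theorem \ref{thm:main} gives the other axioms.

Conversely, take $x\ne y$, and let $e=b_{xy}$ and $e_t=te+(1-t)y$. For every $z$, the lottery $\frac12e_t+\frac12z$ has the form $\frac t2e+(1-\frac t2)q$. By \eqref{eq:extreme} and A7, it is at least as complex as $\frac t2e+(1-\frac t2)y=\frac12e_t+\frac12y$. So $y\in A(e_t)$ for all $t$. Lemma \ref{lem:redundant} and Theorem \ref{thm:main} now give a representation $C_\Delta$.

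Since $x$ and $y$ both belong to $A(b_{xy})$, we have $\Delta(x,y)=2C_\Delta(b_{xy})$. Hence $\Delta$ is finite, symmetric, and continuous. Also,
\[
\Delta(x,y)\le2L(z,b_{xy})=\Delta(z,x)+\Delta(z,y),
\]
so $\Delta$ is a metric.

For independence, let $X=\{1,2,3\}$, and let $p_{(1)}\ge p_{(2)}\ge p_{(3)}$ be the ordered probabilities of $p$. Each ranking below violates only the axiom named.

\textit{A1.} Use two indifference classes, with the nondegenerate lotteries above the degenerate ones. Continuity fails. Here $A(p)=X$ for nondegenerate $p$, and the other five axioms are immediate.

\textit{A2.} Make all lotteries indifferent.

\textit{A3 and A5.} Let $g$ be continuous, symmetric, strictly increasing, and homogeneous of degree one on $\R^2_+$. Put $C(p)=g(p_{(2)},p_{(3)})=\min_ig(p_{-i})$, where $p_{-i}$ omits the $i$-th probability. Then A1 and A2 hold. Since $C(\frac12p+\frac12\delta_i)=\frac12g(p_{-i})$, the proxies are the modes, and homogeneity gives A6. For $x\ne y$, the right side of A7 has value $g(\alpha/2,0)$, while the left side has second largest probability at least $\alpha/2$. So A7 holds. Moreover, A3 holds if $g$ is concave, and A5 holds if $g$ is convex.

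The lotteries $(0.8,0.2,0)$ and $(0.8,0,0.2)$ are indifferent and share a mode. For the convex function $g(a,b)=\sqrt{a^2+b^2}$ their midpoint is strictly simpler, so A3 fails. For the concave function $g(a,b)=(\sqrt a+\sqrt b)^2$ it is strictly more complex, so A5 fails.

\textit{A6.} Let $C(p)=\min\{1-p_{(1)},1/2\}$. This is a concave truncation of the index for $g(a,b)=a+b$. The proxies are still the modes, and the other five axioms hold. The lottery $b_{12}$ is indifferent to the uniform lottery, but their even mixtures with $\delta_1$ have values $1/4$ and $1/3$.

\textit{A7.} Use $C_\Delta$ with $\Delta(x,y)=(x-y)^2$. Then $A(b_{13})=\{2\}$, so A7 fails at $\alpha=1/2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:caeu} and Proposition \ref{prop:caeuunique}}

\begin{proof}[Proof of Theorem \ref{thm:caeu}]
The function $V$ in \eqref{eq:caeu} is continuous and convex, so every closed convex set on which it is affine is coherent. By the triangle inequality, $x$ attains the minimum in \eqref{eq:caeu} throughout $H_x$. If $x$ attains it at $p$, then it does so throughout $[p,\delta_x]$. This proves necessity.

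For sufficiency, let $D$ be a continuous representation. We may assume that it is not constant. Call $x$ a \textit{center} of $p$ if $[p,\delta_x]$ is coherent.

\textit{Step 1: a common scale.} On a coherent set $S$, the Herstein--Milnor theorem gives an affine representation $\phi_S\circ D$. Here $\phi_S$ is a strictly increasing map between intervals and is onto, so it is continuous. Let $S'$ also be coherent, and let $q,q'\in S$ be indifferent to $p,p'\in S'$, respectively. Coherence in both directions makes the corresponding mixtures indifferent. Hence $\phi_S$ and $\phi_{S'}$ are positive affine transforms of each other on $D(S)\cap D(S')$.

The compact intervals $D(H_x)$ intersect pairwise, because $b_{xy}\in H_x\cap H_y$. They therefore have a common point $c_0$. Let $p$ be a best lottery and $x$ a center of $p$. If $\delta_x\sim p$, then $D(H_x)$ covers $[c_0,\max D]$. Otherwise $D(H_x)$ and $D([p,\delta_x])$ together cover this interval, and they overlap on the nondegenerate interval from $D(\delta_x)$ to $D(\frac12p+\frac12x)$. Paste the two scales along the overlap. Do the same on $[\min D,c_0]$ with a worst lottery, and assign the value $0$ to $c_0$.

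We obtain a continuous representation $V$, with range $I$, that has the following properties.
\begin{enumerate}
\item[(a)] $0\in V(H_x)$ for every $x$.
\item[(b)] If $S$ is coherent, then $V$ is affine on $S\cap\{V\ge0\}$ and on $S\cap\{V\le0\}$. These sets are coherent when nonempty.
\item[(c)] For each of $J=I\cap[0,\infty)$ and $J=I\cap(-\infty,0]$, every point of $J$ has a neighborhood in $J$ contained in $V(S)$, for some coherent $S$ on which $V$ is affine.
\end{enumerate}
These properties persist if the positive values of $V$ are multiplied by any $\kappa>0$.

\textit{Step 2: convexity on each side of zero.} We show that
\begin{equation}\label{eq:convex}
V(tp+(1-t)q)\le tV(p)+(1-t)V(q)
\end{equation}
if $V(p)$ and $V(q)$ are both nonnegative or both nonpositive. Write $r_t=tp+(1-t)q$. Suppose that the excess $G(t)$ of the left side over the right side has a positive maximum, and let $t_0\in(0,1)$ be its largest maximizer.

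In the nonnegative case, $V(r_{t_0})>0$. In the nonpositive case, $V\le0$ on all of $[p,q]$; to see this, apply B2 with both members of $H_x$ equal to a lottery of value zero. In either case, (c) gives a coherent $S$ on which $V$ is affine, with $V(r_t)\in V(S)$ for all $t$ near $t_0$. For small $h>0$, choose members of $S$ indifferent to $r_{t_0-h}$ and $r_{t_0+h}$. Coherence gives $V(r_{t_0})\le\frac12V(r_{t_0-h})+\frac12V(r_{t_0+h})$. Hence
\[
G(t_0)\le\tfrac12G(t_0-h)+\tfrac12G(t_0+h)<G(t_0),
\]
a contradiction.

\textit{Step 3: a reduction.} Put
\[
u(x)=V(\delta_x),\qquad V_x(p)=2V(\tfrac12p+\tfrac12x)-u(x).
\]
In Steps 4 and 5 we choose $\kappa$ so that
\begin{equation}\label{eq:goal}
V\text{ is affine on every coherent set, and }V_x\le V\text{ for all }x.
\end{equation}
This suffices. Indeed, $V_x$ is then continuous and affine, and $V_x(p)=V(p)$ when $x$ is a center of $p$. By B3, $V=\max_xV_x$. Define
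\[
\dd(x,y)=u(y)-V_x(\delta_y)=u(x)+u(y)-2V(b_{xy}).
\]
This function is continuous, symmetric, nonnegative, and zero on the diagonal. The inequality $V_z(b_{xy})\le V(b_{xy})$ reads $\dd(x,y)\le\dd(z,x)+\dd(z,y)$. Finally, $V_x(p)=\mathbb{E}_p[u]-\int\dd(x,y)\de p(y)$, which gives \eqref{eq:caeu}.

\textit{Step 4: the scales on the two sides are linked.} If $V$ does not take both signs, then (b) and Step 2 give \eqref{eq:goal}. Suppose instead that $V$ takes both signs on some coherent set $S^0$. Choose $\kappa$ so that $V$ is affine on $S^0$. The range of any other coherent set on which $V$ takes both signs overlaps $V(S^0)$ around $0$, so $V$ is affine on that set too. Now (c) holds with $J=I$, and the argument of Step 2 proves \eqref{eq:convex} for all $p,q$. This gives \eqref{eq:goal}.

\textit{Step 5: the remaining case.} Suppose that $V$ takes both signs on $\PP$, but on no coherent set. Then $V$ is affine on every coherent set, whatever $\kappa$ is. The closed sets
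\[
X_+=\{x:V\ge0\text{ on }H_x\},\qquad X_-=\{x:V\le0\text{ on }H_x\}
\]
cover $X$. If $V(p)<0$ and $x$ is a center of $p$, then $V(\frac12p+\frac12x)<0$, so $x\in X_-$. Likewise, centers of lotteries with positive value lie in $X_+$. Both sets are thus nonempty. By Step 2,
\begin{equation}\label{eq:sameside}
V_z(p)\le V(p)\quad\text{if $z\in X_+$ and $V(p)\ge0$, or if $z\in X_-$ and $V(p)\le0$.}
\end{equation}

Fix $w$ with $V(w)<0$. If $y\in X_+$ had $u(y)=0$, Step 2 would give $V(\frac12w+\frac12y)<0$, which is impossible. So $u>0$ on $X_+$, and the two sets are disjoint. By compactness, we can choose $\kappa$ so that
\begin{equation}\label{eq:kappa}
\min_{X_+}u\ge\max_{X_-}|u|.
\end{equation}

Let $g(p)=p(X_+)-p(X_-)$. For $x\in X_-$ and $y\in X_+$ we have $V(b_{xy})=0$. Hence $V_x(\delta_y)=-u(x)$ and $V_y(\delta_x)=-u(y)$. Also $V_z(b_{xy})\le0$ for every $z$, by \eqref{eq:sameside}. Together these facts give $V_z(\delta_x)\le u(z)$ for $z\in X_-$, and $V_z(\delta_y)\le u(z)$ for $z\in X_+$. Therefore
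\begin{equation}\label{eq:upper}
V_z\le|u(z)|\,g\qquad\text{for all }z\in X,
\end{equation}
with equality at sure outcomes in the set that does not contain $z$.

We next find an outcome in each set for which \eqref{eq:upper} is an identity. Let $p_-$ and $p_+$ have supports $X_-$ and $X_+$. Fix $y\in X_+$ and put $r=\frac12p_-+\frac12y$. Affinity on $H_y$ gives $V(r)=0$. By Step 2, the lotteries $(1-\frac1n)r+\frac1nw$ have negative value, so their centers lie in $X_-$. A limit point $x_0\in X_-$ of these centers satisfies $V_{x_0}(r)=0=|u(x_0)|g(r)$. By \eqref{eq:upper}, continuity, and the full support of $p_-$, it follows that $V_{x_0}=|u(x_0)|g$. Then \eqref{eq:sameside} gives
\begin{equation}\label{eq:lowerneg}
V(p)\le0\quad\Longrightarrow\quad|u(x_0)|\,g(p)\le V(p).
\end{equation}
Taking $p=w$ shows that $u(x_0)\ne0$. Hence $g(p)>0$ implies $V(p)>0$.

Now fix $x\in X_-$ and put $r'=\frac12p_++\frac12x$, so that $V(r')=0$. The lotteries $(1-\frac1n)r'+\frac1np_+$ have $g>0$, so their centers lie in $X_+$. The same limiting argument gives $y_0\in X_+$ with $V_{y_0}=u(y_0)g$. By \eqref{eq:sameside},
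\begin{equation}\label{eq:lowerpos}
V(p)\ge0\quad\Longrightarrow\quad u(y_0)\,g(p)\le V(p).
\end{equation}

Two cases are not covered by \eqref{eq:sameside}. If $z\in X_-$ and $V(p)>0$, then \eqref{eq:upper} at a center of $p$ gives $g(p)>0$. By \eqref{eq:upper}, \eqref{eq:kappa}, and \eqref{eq:lowerpos},
\[
V_z(p)\le|u(z)|g(p)\le u(y_0)g(p)\le V(p).
\]
If $z\in X_+$ and $V(p)<0$, then \eqref{eq:lowerneg} gives $g(p)<0$. By \eqref{eq:upper}, \eqref{eq:kappa}, and \eqref{eq:lowerneg},
\[
V_z(p)\le u(z)g(p)\le|u(x_0)|g(p)\le V(p).
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:caeuunique}]
Let $V$ and $V'=\phi\circ V$ be two representations of the form \eqref{eq:caeu}. Both are affine on every $H_x$, so $\phi$ is affine on every interval $V(H_x)$. These intervals have a common point $c_0$. Suppose that one of them contains $c_0$ in its interior, or that all lie on the same side of $c_0$. Then $\phi$ is affine on their union. Since $u(x)=V(\delta_x)$ and $\dd(x,y)=u(x)+u(y)-2V(b_{xy})$, uniqueness follows.

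Otherwise, the closed sets $X_+=\{x:V\ge c_0\text{ on }H_x\}$ and $X_-=\{x:V\le c_0\text{ on }H_x\}$ are nonempty and cover $X$, and some $w$ has $V(w)<c_0$. For $y\in X_+$, convexity gives $c_0\le\frac12V(w)+\frac12u(y)$, so $u(y)>c_0$. For $x\in X_-$ we have $u(x)\le c_0$ and $V(b_{xy})=c_0$. Thus $\succsim$ is split, which we have excluded.

If $\dd(x,y)=0$, then $V$ is affine on $[\delta_x,\delta_y]$, so this segment is coherent. Conversely, if the segment is coherent, the representation built in the proof of Theorem \ref{thm:caeu} is affine on it. That representation has $\dd(x,y)=0$, and by uniqueness so does every other.
\end{proof}

\end{document}
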